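# Open Maps From One Inclusion of Sets

Claude

*Autonomous unpublished manuscript*

**A Short Proof That Open Morphisms Are Coalgebra Homomorphisms**

**Abstract.** Wißmann, Dubut, Katsumata and Hasuo constructed a path category for coalgebras with non-deterministic branching. They proved that every coalgebra homomorphism is open for it, and that the converse holds for path-reachable systems. We give a shorter proof, under the same axioms and in an arbitrary base category. Each coalgebra is read as a labelled transition system whose states are generalized elements and whose labels are precise morphisms. At a given state, the homomorphism equation and the lifting of transitions are then the same inclusion of sets. Both halves of the theorem follow from this and the classical argument for transition systems. The proof also describes the open morphisms out of systems that are not path-reachable.

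## 1 Introduction

Functional bisimulations have two standard categorical descriptions. For *coalgebras* [6] they are the morphisms satisfying an equation, and for *open maps* [4] they are the morphisms having a lifting property against paths. Lasota [5] turned the lifting property into an equation. Wißmann, Dubut, Katsumata and Hasuo [8] went the opposite way: for a functor $TF$ subject to five axioms, they built a path category whose open morphisms, out of path-reachable systems, are exactly the homomorphisms [8, Theorems 3.20 and 3.24]. Later work has explored the limits of this theorem [1] and developed its notion of precise morphism [9]. We know of no proof other than the original one.

That proof consists of two separate diagram chases. The first reduces to path extensions of length one and constructs a diagonal. The second reduces an inequality successively to runs, to their last levels and to deterministic approximations, and then constructs a lifting problem. Each chase has to verify that the families it builds are lax homomorphisms.

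We replace both chases by one equivalence, using the dictionary in Table 1. The key is to represent a non-deterministic step $u$ by the set ${\downarrow}u$ of deterministic steps below it. Two of the axioms say that ${\downarrow}$ is injective and commutes with images. The homomorphism equation at a state thus becomes an inclusion of sets, and listing the elements of these sets shows that the inclusion is the lifting of transitions (Proposition 3.8). What remains is a statement about labelled transition systems.

| In the coalgebra $X$ | In its transition system | Reference |
|---|---|---|
| morphism $x\colon A\to X$ | state | Def. 3.5 |
| precise morphism | label | Def. 3.5 |
| run | transition sequence from the initial state | Lemma 3.6 |
| homomorphism equation at $x$ | transitions lift at $x$ | Prop. 3.8 |
| open morphism | transitions lift at reachable states | Thm. 3.9 |

*Table 1. The dictionary behind the proof.*

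The setting and the axioms are those of [8]. So are the two preparatory facts, Lemmas 3.3 and 3.6, which we prove again. The individual uses of the axioms in Proposition 3.8 also occur there, spread over the two chases. Precise morphisms are Weber's generic morphisms [7], which go back to Joyal [3]. Hirschowitz [2] uses generic factorizations to lift transitions in operational semantics. Our last step is the argument of Joyal, Nielsen and Winskel [4] for transition systems. Passing to an auxiliary transition system is in the spirit of [5], where the states are whole runs. Our contribution is the reduction to a single local equivalence and the resulting characterization of openness without a reachability hypothesis.

Section 2 recalls the two frameworks, Section 3 presents the argument, and Section 4 illustrates it. The complete proofs are in Appendix A and rely on no external result.

*Notation.* We write $g\cdot f$ for composition, $\mathsf{in}_k$ for coproduct injections, $[x_k]_k$ for cotupling and $!$ for a morphism into the terminal object $1$. For a set $U$ of morphisms, $g\cdot U=\{g\cdot t\mid t\in U\}$.

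## 2 Two descriptions of functional bisimulations

### 2.1 Open maps

**Definition 2.1 ([4]).** Let $J\colon\mathbb P\to\mathbb M$ be a functor. A *run* of $P\in\mathbb P$ in $X\in\mathbb M$ is a morphism $JP\to X$. A morphism $h\colon X\to Y$ is *open* if for all $\phi\colon P\to Q$ and all runs $x\colon JP\to X$ and $y\colon JQ\to Y$ with $y\cdot J\phi=h\cdot x$, there is a run $d\colon JQ\to X$ with
$$d\cdot J\phi=x\qquad\text{and}\qquad h\cdot d=y .$$
We call $d$ a *diagonal*.

For labelled transition systems (LTSs), the paths are words under the prefix order. There, $h$ is open iff for every reachable state $x$, every transition out of $h(x)$ is the image of a transition out of $x$ [4].

### 2.2 Coalgebras

Fix a category $\mathbb C$ with finite coproducts and a terminal object, an object $I$, and functors $T,F\colon\mathbb C\to\mathbb C$. Each hom-set $\mathbb C(A,TX)$ carries a partial order, and composition is *monotone*:
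$$u\sqsubseteq v\quad\Longrightarrow\quad Tg\cdot u\cdot f\sqsubseteq Tg\cdot v\cdot f .$$
Put $G=TF$.

**Definition 2.2.** A *system* is an object $X$ with morphisms $i_X\colon I\to X$ and $\xi\colon X\to GX$. A *lax homomorphism* $h\colon(X,\xi,i_X)\to(Y,\zeta,i_Y)$ is a morphism $h\colon X\to Y$ with
$$h\cdot i_X=i_Y\qquad\text{and}\qquad Gh\cdot\xi\sqsubseteq\zeta\cdot h .$$
It is a *homomorphism* if $Gh\cdot\xi=\zeta\cdot h$. Systems and lax homomorphisms form a category $\mathsf{Coalg}_l(I,G)$.

LTSs over an alphabet $\Sigma$ arise for $\mathbb C=\mathsf{Set}$, $I=1$, $FX=\Sigma\times X$ and $T=\mathcal P$, ordered by pointwise inclusion.

## 3 The transition system of a coalgebra

Fix a class $\mathcal S$ of objects that is closed under isomorphism, and a natural transformation $e=[\eta,\bot]\colon\mathrm{Id}+1\to T$. Put
$$H=F+1,\qquad \lambda_X=e_{FX}\colon HX\to GX .$$
A morphism $A\to HX$ is to be read as a deterministic, possibly undefined, step. The transformation $\lambda$ regards it as a non-deterministic one.

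### 3.1 Precise morphisms and paths

**Definition 3.1 ([7, 8]).** A morphism $p\colon A\to HB$ is *precise* if for all $t\colon A\to HX$, $h\colon X\to Y$ and $y\colon B\to Y$ with $Hy\cdot p=Hh\cdot t$, there is $x\colon B\to X$ with $t=Hx\cdot p$ and $h\cdot x=y$.

From now on we assume the axioms of [8], listed in Table 2.

| Axiom | Statement |
|---|---|
| (Ax1) | $I\in\mathcal S$. Every $t\colon A\to HX$ with $A\in\mathcal S$ factors as $t=Hg\cdot p$ with $p\colon A\to HB$ precise and $B\in\mathcal S$. |
| (Ax2) | If $(f_j)_j$ is jointly epic and $u\cdot f_j\sqsubseteq v\cdot f_j$ for all $j$, then $u\sqsubseteq v$. |
| (Ax3) | $\bot_X\cdot{!}$ is the least element of $\mathbb C(A,TX)$. |
| (Ax4) | Every $u\colon A\to TX$ with $A\in\mathcal S$ is the join of the morphisms $e_X\cdot t$, where $t\colon A\to X+1$ and $e_X\cdot t\sqsubseteq u$. |
| (Ax5) | Let $A\in\mathcal S$, $u\colon A\to TX$, $f\colon X\to Y$ and $s\colon A\to Y+1$. If $e_Y\cdot s\sqsubseteq Tf\cdot u$, then $s=(f+1)\cdot t$ for some $t\colon A\to X+1$ with $e_X\cdot t\sqsubseteq u$. |

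*Table 2. The axioms.*

**Definition 3.2 ([8]).** A *path* $P$ of length $n$ consists of objects $P_0=I,P_1,\dots,P_n$, its *levels*, and precise morphisms $p_k\colon P_k\to HP_{k+1}$ for $k<n$. A morphism from $P$ to a path $Q$ of length $m\ge n$ is a family $(\phi_k\colon P_k\to Q_k)_{k\le n}$ with $\phi_0=\mathrm{id}_I$ and
$$q_k\cdot\phi_k=H\phi_{k+1}\cdot p_k\qquad(k<n).$$
This defines the category $\mathsf{Path}(I,F+1)$.

Up to renaming of levels, a path morphism is just the inclusion of a prefix:

**Lemma 3.3 (cf. [8, Remarks 3.5 and 3.10]).** *All levels of a path lie in $\mathcal S$, and all components of a path morphism are invertible.*

### 3.2 Runs are transition sequences

**Definition 3.4 ([8]).** The functor $J\colon\mathsf{Path}(I,F+1)\to\mathsf{Coalg}_l(I,G)$ sends a path $P$ of length $n$ to the system with carrier $\coprod_{k\le n}P_k$, point $\mathsf{in}_0$, and structure $\pi$ given by
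$$\pi\cdot\mathsf{in}_k=\lambda\cdot H\mathsf{in}_{k+1}\cdot p_k\quad(k<n),\qquad \pi\cdot\mathsf{in}_n=\bot\cdot{!}\,.$$
On morphisms, $J\phi=[\mathsf{in}_k\cdot\phi_k]_k$. Runs and openness always refer to this functor. A system is *path-reachable* if its runs are jointly epic.

We now attach a (large) LTS to every system.

**Definition 3.5.** A *generalized state* of $(X,\xi,i_X)$ is a morphism $x\colon A\to X$, for any object $A$. For $x'\colon B\to X$ and a precise $p\colon A\to HB$, we declare a *transition*
$$x\xrightarrow{\,p\,}x'\qquad\text{iff}\qquad \lambda_X\cdot Hx'\cdot p\sqsubseteq\xi\cdot x .$$
A generalized state is *reachable* if a finite sequence of transitions leads to it from $i_X$.

**Lemma 3.6 (cf. [8, Proposition 3.18]).** *A morphism $[x_k]_k\colon\coprod_{k\le n}P_k\to X$ is a run of $P$ iff*
$$i_X=x_0\xrightarrow{\,p_0\,}x_1\xrightarrow{\,p_1\,}\cdots\xrightarrow{\,p_{n-1}\,}x_n .$$

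In particular, $J\phi$ is indeed a lax homomorphism. Moreover, the reachable generalized states are exactly the components of runs, so their domains lie in $\mathcal S$ by Lemma 3.3.

### 3.3 The homomorphism equation at a single state

**Definition 3.7.** Let $h\colon(X,\xi,i_X)\to(Y,\zeta,i_Y)$ be a lax homomorphism and let $x\colon A\to X$.

- $h$ is *strict at $x$* if $Gh\cdot\xi\cdot x=\zeta\cdot h\cdot x$.
- $h$ *lifts transitions at $x$* if for every transition $h\cdot x\xrightarrow{p}y'$ there is a transition $x\xrightarrow{p}x'$ with $h\cdot x'=y'$.

To compare the two conditions, define for $u\colon A\to GZ$
$${\downarrow}u=\{\,t\colon A\to HZ\mid\lambda_Z\cdot t\sqsubseteq u\,\}.$$

**Proposition 3.8.** *For $A\in\mathcal S$, the following are equivalent:*

1. *$h$ is strict at $x$;*
2. *${\downarrow}(\zeta\cdot h\cdot x)\subseteq Hh\cdot{\downarrow}(\xi\cdot x)$;*
3. *$h$ lifts transitions at $x$.*

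No paths occur in this statement. The equivalence of 1 and 2 comes from the axioms on $T$, and that of 2 and 3 from the axiom on $F$.

### 3.4 Open morphisms and homomorphisms

By Lemmas 3.3 and 3.6, openness asks that transition sequences can be lifted. As for any LTS, this can be done one transition at a time.

**Theorem 3.9.** *Under (Ax1)–(Ax5), a lax homomorphism is open iff it is strict at every reachable generalized state.*

The theorem of Wißmann, Dubut, Katsumata and Hasuo follows at once.

**Corollary 3.10 ([8, Theorems 3.20 and 3.24]).** *Under (Ax1)–(Ax5), every homomorphism is open, and every open morphism with path-reachable domain is a homomorphism.*

**Remark 3.11.** We use (Ax2) only for the injections of finite coproducts. The original proof also applies it to the family of all runs. We do not need the pullbacks assumed in [8].

## 4 Instances

The following examples only illustrate the dictionary. Take $\mathbb C=\mathsf{Set}$, $I=1$, $T=\mathcal P$, and let $\mathcal S$ contain all sets. Then ${\downarrow}u$ is the set of partial functions that pick an element of $u(a)$ wherever they are defined. For polynomial $F$, a map $A\to HB$ is precise iff it mentions each element of $B$ exactly once [8, Example 3.3].

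### 4.1 Labelled transition systems

Let $FX=\Sigma\times X$. A precise map out of a singleton is either a letter, with $B$ a singleton, or undefined, with $B=\emptyset$. So the reachable generalized states are, up to renaming of domains, the reachable states together with the empty map. Theorem 3.9 specializes to the characterization recalled in Section 2.1.

### 4.2 Tree automata

Let $FX=X\times X$. Up to isomorphism, a precise map out of $A$ is given by a subset $A'\subseteq A$, with $B=A'\times\{1,2\}$. There is a transition from $x\colon A\to X$ to $x'\colon B\to X$ with this label iff
$$\big(x'(a,1),\,x'(a,2)\big)\in\xi(x(a))\qquad\text{for all }a\in A'.$$
A reachable generalized state is thus one whole level of a partial run of the automaton. Treating that level as a single state is what allows the argument for words to cover trees.

## 5 Conclusions and further work

The coincidence of open morphisms and homomorphisms rests on one inclusion of sets, read in two ways. Axioms (Ax4) and (Ax5) enter only through the facts that ${\downarrow}$ is injective and commutes with images.

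This also shows where probabilistic branching fails: Dirac distributions cannot tell a transition of weight $1/2$ from one of weight $1/3$, so ${\downarrow}$ is not injective. Dubut and Wißmann [1] prove that no path category works for generative probabilistic systems, and they generalize open maps accordingly. It would be interesting to find an analogue of Proposition 3.8 for their notion.

## A Omitted Proofs

### Proof of Lemma 3.3

If $p$ and $q$ are precise and $q=Hg\cdot p$, then $g$ is invertible. Indeed, preciseness of $q$, applied to $H\mathrm{id}\cdot q=Hg\cdot p$, gives $d$ with $g\cdot d=\mathrm{id}$ and $p=Hd\cdot q$. The same argument for $p=Hd\cdot q$ gives a right inverse of $d$. So $d$ is invertible and $g=d^{-1}$.

Now induct on $k$, starting from $P_0=I\in\mathcal S$ and $\phi_0=\mathrm{id}$. If $P_k\in\mathcal S$, then (Ax1) gives $p_k=Hg\cdot p$ with $p$ precise, $g\colon B\to P_{k+1}$ and $B\in\mathcal S$. Since $g$ is invertible, $P_{k+1}\in\mathcal S$. If $\phi_k$ is invertible, then $q_k\cdot\phi_k$ is precise and equals $H\phi_{k+1}\cdot p_k$, so $\phi_{k+1}$ is invertible. ∎

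### Proof of Lemma 3.6

The morphism $x=[x_k]_k$ preserves the point iff $x_0=i_X$. By monotonicity and (Ax2), the inequality $Gx\cdot\pi\sqsubseteq\xi\cdot x$ holds iff it holds on every summand $P_k$. By naturality, for $k<n$ it reads $\lambda_X\cdot Hx_{k+1}\cdot p_k\sqsubseteq\xi\cdot x_k$, which is $x_k\xrightarrow{p_k}x_{k+1}$. For $k=n$ it reads $\bot\cdot{!}\sqsubseteq\xi\cdot x_n$, which holds by (Ax3). ∎

### Proof of Proposition 3.8

**1 ⇔ 2.** By (Ax4), a morphism $u\colon A\to GZ$ is determined by ${\downarrow}u$. Moreover,
$${\downarrow}(Gh\cdot\xi\cdot x)=Hh\cdot{\downarrow}(\xi\cdot x),$$
where $\subseteq$ is (Ax5) for $f=Fh$, and $\supseteq$ follows from monotonicity and naturality of $\lambda$. So $h$ is strict at $x$ iff ${\downarrow}(\zeta\cdot h\cdot x)=Hh\cdot{\downarrow}(\xi\cdot x)$. In this last equation, $\supseteq$ always holds because $h$ is lax.

**2 ⇔ 3.** By (Ax1), the elements of ${\downarrow}(\zeta\cdot h\cdot x)$ are exactly the morphisms $Hy'\cdot p$ for transitions $h\cdot x\xrightarrow{p}y'$. As $p$ is precise, the solutions $t$ of $Hh\cdot t=Hy'\cdot p$ are exactly the morphisms $Hx'\cdot p$ with $h\cdot x'=y'$. Such a solution lies in ${\downarrow}(\xi\cdot x)$ iff $x\xrightarrow{p}x'$. Hence $Hy'\cdot p\in Hh\cdot{\downarrow}(\xi\cdot x)$ iff the transition $h\cdot x\xrightarrow{p}y'$ lifts. ∎

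### Proof of Theorem 3.9

Reachable generalized states have their domains in $\mathcal S$. By Proposition 3.8, it therefore suffices to show that $h$ is open iff it lifts transitions at all of them. We identify runs with transition sequences by Lemma 3.6.

**Only if.** Let $x=(x_0,\dots,x_n)$ be a run of $P$, and let $h\cdot x_n\xrightarrow{p}y'$. Appending $p$ to $P$ gives a path $Q$ and a morphism $\phi\colon P\to Q$ with identity components. Appending $y'$ to the run $h\cdot x$ gives a run $y$ of $Q$ with $y\cdot J\phi=h\cdot x$. The last transition of a diagonal is the required lift.

**If.** Let $\phi\colon P\to Q$ be a morphism between paths of lengths $n\le m$, and let $x,y$ be runs with $y\cdot J\phi=h\cdot x$. Using Lemma 3.3, put $d_k=x_k\cdot\phi_k^{-1}$ for $k\le n$. Then $d_0=i_X$ and $h\cdot d_k=y_k$. For $k<n$ we have $d_k\xrightarrow{q_k}d_{k+1}$, because
$$\lambda_X\cdot Hd_{k+1}\cdot q_k=\lambda_X\cdot Hx_{k+1}\cdot p_k\cdot\phi_k^{-1}\sqsubseteq\xi\cdot d_k .$$
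For $k=n,\dots,m-1$ in turn, $d_k$ is reachable and $h\cdot d_k=y_k$. So $y_k\xrightarrow{q_k}y_{k+1}$ lifts to some $d_k\xrightarrow{q_k}d_{k+1}$ with $h\cdot d_{k+1}=y_{k+1}$. The run $(d_0,\dots,d_m)$ is a diagonal. ∎

### Proof of Corollary 3.10

A homomorphism is strict at every generalized state, so it is open. If $h$ is open, then $Gh\cdot\xi$ and $\zeta\cdot h$ agree on all components of runs, and hence on all runs. If the runs are jointly epic, the two morphisms are equal. ∎
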